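\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Tk}{\mathbf{T}_{\kappa}}
\newcommand{\hull}{\overline{B}}
\newcommand{\dg}{\mathrm{d_{gr}}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\one}{\mathbf{1}}

\title{Positive speed on stochastic hyperbolic triangulations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curien proved that the planar stochastic hyperbolic triangulations are non-Liouville and that the
simple random walk on them has a positive deterministic speed. We give a short proof that uses no
isoperimetry, volume growth or entropy. Projecting the path of the walk onto the harmonic edge
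functions gives a martingale whose squared norm is at most the distance to the starting point. It
follows that the speed is at least $\frac13-2E[1/\deg\rho]$, where $\rho$ is the root vertex, and we
compute this number from the hull of radius one. We also include concise proofs of Curien's two
other theorems, on the construction of these lattices and on their sharp volume growth.
\end{abstract}

\section*{Introduction}

The planar stochastic hyperbolic triangulations were introduced by Curien \cite{Cur}, after the
half-planar models of Angel \& Ray \cite{AR}. They form a one-parameter deformation of the uniform
infinite planar triangulation of Angel \& Schramm \cite{AS}. Our main purpose is to give a simple
proof of their hyperbolicity, Theorem~\ref{thm:walk} below. We prove all three theorems of
\cite{Cur}, with the same numbering, and we assume no result of that paper.

\paragraph{Markovian triangulations.}
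Our triangulations are planar and loopless, may have multiple edges, and are rooted at an oriented
edge $e_0$ with origin $\rho$. A \emph{triangulation of the plane} is an infinite, locally finite,
one-ended triangulation. For $p\ge2$, let $\mathcal T_p$ be the set of finite triangulations with one
hole, bounded by a simple cycle of length $p$. The root may be anywhere, and the single edge counts
as an element of $\mathcal T_2$. For $t\in\mathcal T_p$ we put $|\partial t|=p$ and let $|t|$ be the
number of vertices. We write $t\subset T$ if $T$ results from gluing an infinite triangulation of the
$p$-gon into the hole of $t$. A random triangulation $\mathbf T$ of the plane is
\emph{$\kappa$-Markovian} if there are constants $C_p\geq 0$ such that
\begin{equation}\label{eq:markov}
P(t\subset \mathbf T)=w(t):=C_p\,\kappa^{|t|}\qquad\text{for all } p\ge 2,\ t\in\mathcal T_p .
\end{equation}

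\begin{theorem}\label{thm:exist}
A $\kappa$-Markovian triangulation $\Tk$ of the plane exists if and only if
$\kappa\in(0,\frac2{27}]$, and its law is then unique.
\end{theorem}

For such $\kappa$, define $\alpha\in[\frac23,1)$ by $\kappa=\alpha^2(1-\alpha)/2$, and put
$\delta=\sqrt{\alpha(3\alpha-2)}$.

\paragraph{The hyperbolic regime.}
For $r\geq1$, the \emph{hull} $\hull_r(T)$ consists of the faces having a vertex at distance less
than $r$ from $\rho$, together with the finite regions they enclose. Its boundary is a simple cycle
whose vertices are at distance $r$.

\begin{theorem}[Volume growth]\label{thm:volume}
For $\kappa<\frac2{27}$ there is a random variable $\Pi_\kappa\in(0,\infty)$ such that, almost surely
as $r\to\infty$,
\[
\Big(\frac{\alpha-\delta}{\alpha+\delta}\Big)^{r}|\partial\hull_r(\Tk)|\longrightarrow\Pi_\kappa
\qquad\text{and}\qquad
\frac{|\hull_r(\Tk)|}{|\partial\hull_r(\Tk)|}\longrightarrow\frac{\alpha(2\alpha-1)}{\delta^2}.
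\]
\end{theorem}

Let $(X_n)$ be the simple random walk on $\Tk$ and $\dg$ the graph distance. A graph is
\emph{non-Liouville} if it carries a non-constant bounded harmonic function.

\begin{theorem}[Hyperbolicity]\label{thm:walk}
For $\kappa<\frac2{27}$, the triangulation $\Tk$ is almost surely non-Liouville, and
$\dg(X_0,X_n)/n$ converges almost surely to a constant $s_\kappa>0$. More precisely,
\begin{equation}\label{eq:bound}
s_\kappa\ \ge\ \frac13-2E\Big[\frac1{\deg\rho}\Big]
\ =\ \frac13-(1-\alpha)\Big(\frac\alpha\delta\log\frac{\alpha+\delta}{\alpha-\delta}-1\Big)\ >\ 0 .
\end{equation}
\end{theorem}

The explicit bound \eqref{eq:bound} is not in \cite{Cur}.

\paragraph{Earlier proofs.}
The obstacle in Theorem~\ref{thm:walk} is that the degrees are unbounded. The proof in \cite{Cur}
starts from anchored expansion and transience, and then peels the lattice along the walk to show
that two walks can avoid each other. The non-Liouville property follows by \cite{BCG}, and positive
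speed by the entropy theory of \cite{BC} and Theorem~\ref{thm:volume}.

The shortest later route that we know is the criterion of Benjamini, Paquette \& Pfeffer \cite{BPP}:
stationarity, anchored expansion and at most exponential growth imply positive speed. Its proof uses
Vir\'ag's islands \cite{Vir} and Cheeger's inequality for an induced walk. To apply it, one must
first establish anchored expansion and the growth bound for $\Tk$. The non-Liouville property then
comes from entropy theory \cite{CL} or from the dichotomy theorem of Angel, Hutchcroft, Nachmias \&
Ray \cite{AHNR}. Both routes, like ours, also need a zero--one law to make the speed deterministic.

\paragraph{Our argument.}
View a path as a square-summable function on the edges, and project it onto the space $\mathcal H$ of
edge functions orthogonal to all stars and all cycles. Since stars are killed, the projected path
$M_n$ of the walk is a martingale, so $E\|M_n\|^2=nE\|M_1\|^2$. Since cycles are killed, the path may
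be replaced by a geodesic, so
\[
\|M_n\|^2\le \dg(X_0,X_n).
\]
Now $E\|M_1\|^2$ is the ``dimension per edge'' of $\mathcal H$. Per edge there are $2E[1/\deg\rho]$
vertices and $\frac23$ faces, and each imposes one linear constraint. This leaves
$\frac13-2E[1/\deg\rho]$, which is positive by an elementary integral. A non-zero element of
$\mathcal H$ also gives a non-constant bounded harmonic function.

Several ingredients are known, although we prove them here. The decomposition into stars, cycles and
harmonic part is classical \cite{BLPS,LyP}. The dimension count is the computation of the mean degree
of uniform spanning forests in another language \cite{BLPS,AL,AHNR}. The equivalence between negative
mean curvature and the existence of non-constant harmonic functions of finite energy is part of
\cite{AHNR}, the work closest to ours. Harmonic maps into Hilbert space were used by Erschler and by
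Lee \& Peres (see \cite{LeP}) to obtain diffusive lower bounds. The observation added here is that
this particular harmonic map is $\frac12$-H\"older, which turns a diffusive bound into a linear one.
We are not aware of an earlier statement of the resulting inequality between speed and mean inverse
degree.

Section~\ref{sec:construction} is a condensed form of the construction in \cite{Cur}.
Section~\ref{sec:volume} proves Theorem~\ref{thm:volume} and is not needed for
Theorem~\ref{thm:walk}. Apart from textbook probability and the spectral theorem, the only result we
import is the enumeration formula \eqref{eq:Z}.

\section{Construction of $\Tk$}\label{sec:construction}

Let $Z_p$ be the sum of $\kappa^{|t|-p}$ over the triangulations $t$ of the $p$-gon rooted on the
boundary with the hole on the right, including the single edge when $p=2$. By
\cite[Theorem 2.1 and Proposition 2.4]{AS}, these sums are infinite for $\kappa>\frac2{27}$, and
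otherwise
\begin{equation}\label{eq:Z}
Z_{i+1}=\frac{(2i-2)!}{(i-1)!\,(i+1)!}\cdot\frac{(3\alpha-2)i+1}{\alpha^{2i}},\qquad i\ge1 .
\end{equation}

\subsection{Uniqueness}

Call $t$ an \emph{$r$-hull} if it is the hull of radius $r$ of some triangulation of the plane. For
such $t$, the conditions $t\subset T$ and $\hull_r(T)=t$ are equivalent. Hence the constants $C_p$
determine the law of a $\kappa$-Markovian triangulation.

Let $t\in\mathcal T_p$ and $t\subset T$. \emph{Peeling} a boundary edge of $t$ \cite{Ang} means adding
to $t$ the triangle on the other side of this edge, with the finite region it may enclose. Either the
third vertex of the triangle is new, or it lies on $\partial t$, at $i\in\{1,\dots,p-2\}$ steps to the
left or to the right of the edge, and a finite triangulation of the $(i+1)$-gon is enclosed. The
outcomes $t'$ partition the event $\{t\subset T\}$. So \eqref{eq:markov} forces
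$w(t)=\sum_{t'}w(t')$, and it gives weight $1$ to the single edge. In terms of the constants,
\begin{equation}\label{eq:rec}
C_2=\kappa^{-2},\qquad C_p=\kappa\,C_{p+1}+2\sum_{i=1}^{p-2}Z_{i+1}C_{p-i}\quad(p\ge2).
\end{equation}
These equations determine every $C_p$, which proves uniqueness. For $\kappa>\frac2{27}$ they give
$C_3\ge 2Z_2C_2=\infty$, so no $\kappa$-Markovian triangulation exists.

\subsection{Solving the recursion}

From now on $\kappa\le\frac2{27}$, and $C_p$ and $w$ are defined by \eqref{eq:rec}. Put
\[
u=\frac{1-\alpha}{2\alpha},\qquad \sigma=\sqrt{1-4u}=\frac\delta\alpha,\qquad
\beta=\frac\kappa\alpha=\alpha^2u,\qquad Q(x)=2\sum_{i\ge1}Z_{i+1}\beta^ix^i .
\]
With $\Cat_i$ the Catalan numbers, \eqref{eq:Z} reads
$Z_{i+1}\beta^i=\alpha u^i(\Cat_{i-1}-u\,\Cat_i)$. Comparing coefficients, we get
\begin{equation}\label{eq:Q}
\alpha-x+xQ(x)=\alpha(1-x)\sqrt{1-4ux}.
\end{equation}
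Let $h_p=\beta^pC_p$ and $H(x)=\sum_{p\ge2}h_px^{p-2}$. Then \eqref{eq:rec} becomes $h_2=\alpha^{-2}$
and $H=\alpha(H-h_2)/x+QH$. By \eqref{eq:Q},
\begin{equation}\label{eq:H}
H(x)=\frac{\alpha^{-2}}{(1-x)\sqrt{1-4ux}},\qquad\text{that is,}\qquad
h_p=\alpha^{-2}\sum_{k=0}^{p-2}\binom{2k}{k}u^k .
\end{equation}
In particular $C_p>0$ for all $p$. The analogous formula for triangulations with loops is due to
Budzinski \cite{Bud}.

\subsection{Existence}

\begin{lemma}\label{lem:hull}
If all boundary vertices of $\Delta\in\mathcal T_p$ are at distance less than $r$ from $\rho$, then
$w(\Delta)$ is the sum of $w(t)$ over the $r$-hulls $t$ that extend $\Delta$.
\end{lemma}

\begin{proof}
Start from $\Delta$. Following a fixed rule, choose a boundary vertex $x$ closest to $\rho$ in the
current map, and peel edges incident to $x$ until $x$ leaves the boundary. Repeat until the whole
boundary is at distance at least $r$. If the boundary is at distance $k$, a path from $\rho$ that uses
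a newly added edge has length greater than $k$. So no further boundary vertex at distance at most $k$
can appear, and the procedure stops provided each chosen $x$ eventually leaves the boundary.

Run inside any $T\supset\Delta$, the procedure stays within $\hull_r(T)$, so it stops. At that time
all vertices at distance less than $r$ are inner vertices, so the result is $\hull_r(T)$. Thus the
terminating sequences of steps are in bijection with the $r$-hulls that extend $\Delta$.

Now run the procedure at random, passing from $t$ to $t'$ with probability $w(t')/w(t)$. These
probabilities sum to $1$ by \eqref{eq:rec}. The procedure ends at a given $r$-hull $t$ extending
$\Delta$ with probability $w(t)/w(\Delta)$, so we must show that it stops almost surely. When the
perimeter is $q\ge3$, the step with $i=1$ on the side of $x$ removes $x$ from the boundary. It has
probability $Z_2C_{q-1}/C_q\ge\kappa$, by \eqref{eq:rec} and $Z_2\geq1$. When $q=2$ the next perimeter
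is $3$. Hence each chosen $x$ almost surely leaves the boundary.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:exist}]
Applied to the single edge, the lemma shows that $w$ is a probability measure on $r$-hulls for every
$r\ge2$. Applied to $(r-1)$-hulls, it shows that these measures are consistent. Kolmogorov's theorem
gives a random sequence of hulls, each contained in the interior of the next. Their union $\Tk$ is a
triangulation of the plane. For any $\Delta$ and $r$ large, $\Delta\subset\Tk$ holds if and only if
$\hull_r(\Tk)$ extends $\Delta$. By the lemma this has probability $w(\Delta)$.
\end{proof}

\section{Geometric properties}

In the rest of the paper $\kappa<\frac2{27}$, so that $0<\sigma<1$.

\subsection{The mean inverse degree}

The next proposition is the only quantitative input of Theorem~\ref{thm:walk}. Its counterpart for
triangulations with loops was obtained by Budzinski \& Louf \cite{BL}. We read it off the first layer
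of Krikun's skeleton decomposition \cite{Kri}.

\begin{proposition}\label{prop:degree}
We have
$\displaystyle\ 2E\Big[\frac1{\deg\rho}\Big]
=(1-\alpha)\Big(\frac1\sigma\log\frac{1+\sigma}{1-\sigma}-1\Big)<\frac13$.
\end{proposition}

\begin{proof}
In a $1$-hull of perimeter $p$, each boundary edge spans a triangle with $\rho$. Two consecutive such
triangles are separated by a triangulation of the $2$-gon, possibly a single edge. So the $1$-hulls
are exactly the wheels with $p\ge2$ spokes in which each spoke is replaced by an arbitrary
triangulation of the $2$-gon, rooted at an edge leaving the centre. Giving a $1$-hull and one of its
$p$ boundary edges is the same as giving a sequence of $p$ triangulations of the $2$-gon and one of
the $\deg\rho$ edges leaving the centre. Since $\kappa Z_2/\beta=\alpha Z_2=1-u$, this and
\eqref{eq:H} yield
\[
E\Big[\frac1{\deg\rho}\Big]=\sum_{p\ge2}\frac{C_p\,\kappa^{p+1}Z_2^p}{p}
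=\kappa\sum_{p\ge2}\frac{h_p(1-u)^p}{p}
=\frac{1-\alpha}2\int_0^{1-u}\frac{x\,dx}{(1-x)\sqrt{1-4ux}} .
\]
Substitute $y=\sqrt{1-4ux}$ and use $1-2u=(1+\sigma^2)/2$. The integral becomes
\[
\int_{1-2u}^1\Big(\frac2{y^2-\sigma^2}-\frac1{2u}\Big)dy
=\frac1\sigma\log\frac{1+\sigma}{1-\sigma}-1
=1+\sum_{k\ge1}\frac{2\sigma^{2k}}{2k+1}.
\]
This is strictly less than $1+\frac23\frac{\sigma^2}{1-\sigma^2}$, which equals
$\frac1{3(1-\alpha)}$ because $\sigma^2=3-2/\alpha$.
\end{proof}

\subsection{Volume growth}\label{sec:volume}

As in \cite{Ang,Cur,CLG}, we peel layer by layer and estimate the duration of a layer. We store the
boundary as a list and follow its two ends separately, which gives an exact expression for this
duration.

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Start from the root edge. Keep the boundary vertices in a list $v_1,\dots,v_p$, in a fixed cyclic
direction and initially with $v_1=\rho$. Always peel the edge from $v_p$ to $v_1$. A step either
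appends a new vertex to the list, or deletes its first $i$ entries, or deletes its last $i$ entries.
If entries never change position, then after $n$ steps the list occupies an interval of integers
$(L_n,R_n]$, with $L_0=0$ and $R_0=2$. The three kinds of steps add $(0,1)$, $(i,0)$ and $(0,-i)$ to
$(L,R)$. Let $V_n$ be the number of vertices revealed after $n$ steps.

\emph{Comparison with independent steps.} Give mass $\mu=\alpha$ to the appending step. Give mass
$\mu=\beta^i\kappa^m$ to a step that deletes $i$ entries at a given end and encloses a given
triangulation with $m$ inner vertices. The total mass is $\alpha+Q(1)=1$ by \eqref{eq:Q}. A possible
sequence of steps $\xi_1,\dots,\xi_n$ leading to $t\in\mathcal T_p$ has probability
\[
w(t)=\frac{h_p}{h_2}\prod_{k\le n}\mu(\xi_k)\le\frac1\sigma\prod_{k\le n}\mu(\xi_k),
\]
by \eqref{eq:H}. Hence every almost sure property of i.i.d.\ steps of law $\mu$ holds for our
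exploration.

Differentiating \eqref{eq:Q} gives $Q'(1)=\alpha-\delta$. So under $\mu$ the increments of $L$ and $R$
have means $a=(\alpha-\delta)/2$ and $b=(\alpha+\delta)/2$. They have exponential tails since $4u<1$.
Differentiating \eqref{eq:Z} gives $2\beta^i\kappa\,\partial_\kappa Z_{i+1}=(1-\alpha)\,i\,\Cat_i\,u^i$,
so the increments of $V$ have mean
\[
v=\alpha+(1-\alpha)\sum_{i\ge1}i\,\Cat_i\,u^i
=\alpha+(1-\alpha)\Big(\frac1\sigma-\frac2{1+\sigma}\Big)=\frac{\alpha(2\alpha-1)}\delta .
\]
By the laws of the iterated logarithm and of large numbers, almost surely
\begin{equation}\label{eq:lln}
L_n=an+O(n^{2/3}),\qquad R_n=bn+O(n^{2/3}),\qquad V_n\sim vn .
\end{equation}

\emph{Layers.} Let $\tau_r$ be the first time at which the list has no vertex at distance less than
$r$ from $\rho$. We claim that for $r\geq1$ the map revealed at time $\tau_r$ is $\hull_r(\Tk)$. For
$r=1$ this holds because we peel at $\rho$ until it leaves the boundary. Assume it for $r$, and call
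\emph{old} the vertices listed at time $\tau_r$. They are at distance $r$, and later entries are
farther from $\rho$. The surviving old vertices always form an initial segment of the list. So up to
time $\tau_{r+1}$, when none survives, each peeled edge contains an old vertex and the exploration
stays within $\hull_{r+1}(\Tk)$. At time $\tau_{r+1}$ all vertices at distance at most $r$ are inner
vertices, which proves the claim for $r+1$.

The old vertices surviving at time $n$ are those in positions $j$ with
$L_n<j\le\min_{\tau_r\le k\le n}R_k$. Therefore
\[
\tau_{r+1}=\min\Big\{n>\tau_r:\ L_n\ge\min_{\tau_r\le k\le n}R_k\Big\}.
\]
By \eqref{eq:lln} the inner minimum is $b\tau_r+O(\tau_r^{2/3})$, uniformly in $n$, and $L$ first
reaches a level $\ell$ at time $\ell/a+O(\ell^{2/3})$. Thus
\[
\tau_{r+1}/\tau_r=b/a+O(\tau_r^{-1/3}).
\]
Since $\tau_r\to\infty$ and $b>a$, the sequence $\tau_r$ grows geometrically. The error terms are
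then summable, so $(a/b)^r\tau_r$ converges to a limit in $(0,\infty)$. Both statements follow,
because $|\partial\hull_r(\Tk)|=R_{\tau_r}-L_{\tau_r}\sim\delta\tau_r$ and
$|\hull_r(\Tk)|=V_{\tau_r}\sim v\tau_r$.
\end{proof}

\section{Simple random walk}

An oriented edge $e$ has origin $e^-$, target $e^+$ and reversal $\bar e$. We write $\mathbb P_x$ and
$\mathbb E_x$ for the walk started at $x$ on a fixed triangulation, while $P$ and $E$ average over
both the triangulation and the walk. By irreducibility Theorem~\ref{thm:walk} does not depend on the
starting point, so we take $X_0=\rho$. For $n\ge1$, let $e_n$ be the edge used from $X_{n-1}$ to
$X_n$.

\subsection{Re-rooting and a zero--one law}

\begin{lemma}\label{lem:reroot}
The law of $\Tk$ is invariant under reversing the root edge, and under rotating it to the next edge
around $\rho$.
\end{lemma}

\begin{proof}
Reversal preserves \eqref{eq:markov}. Rotation is a bijection of the set of $r$-hulls that preserves
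$w$.
\end{proof}

Composing these moves and their inverses also turns the root around the face on its left. Averaging
over a full turn, we get for every bounded measurable function $F(e)=F(\Tk,e)$
\begin{equation}\label{eq:average}
E[F(e_0)]=E[F(\bar e_0)]=E\Big[\frac1{\deg\rho}\sum_{e^-=\rho}F(e)\Big]
=E\Big[\frac13\sum_{\mathrm{left}(e)=\mathrm{left}(e_0)}F(e)\Big].
\end{equation}
In particular $(\Tk,e_n)$ has the law of $(\Tk,e_0)$ for every $n$, and the sequence
$(\Tk;e_n,e_{n+1},\dots)_{n\ge1}$ is stationary.

Say that $T$ and $T'$ \emph{agree at infinity} if they are obtained by gluing the same infinite
triangulation $U$ of a $p$-gon to two elements of $\mathcal T_p$. Call an event \emph{stable} if it
never distinguishes two such triangulations. As for Gibbs measures, uniqueness forces these events to
be trivial.

\begin{lemma}\label{lem:01}
A stable event $A$ has probability $0$ or $1$.
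\end{lemma}

\begin{proof}
Condition on $t\subset\Tk$, where $t\in\mathcal T_p$ has a marked boundary edge, and let $U$ fill the
hole. Consider a possible hull around the boundary of $U$, with $m$ new vertices and outer perimeter
$q$. Its conditional probability is $C_q\kappa^m/C_p$. So the law of $U$ depends only on $p$, and
hence so does $P(A\mid t\subset\Tk)$. If $P(A)>0$, Bayes' formula shows that $P(\,\cdot\mid A)$ is
$\kappa$-Markovian. It equals $P$ by Theorem~\ref{thm:exist}, so $P(A)=1$.
\end{proof}

\begin{lemma}\label{lem:stable}
The event $\{T\text{ is transient and non-Liouville}\}$ is stable,\footnote{It is measurable: by
compactness, the supremum of $|\varphi(x)-\varphi(\rho)|$ over harmonic $\varphi$ bounded by $1$ is
the limit of the same supremum with harmonicity required only within distance $r$ of $\rho$.} and so
is, for every $c\ge0$, the event
\[
A_c=\big\{T:\ \mathbb P_\rho\big(\liminf \dg(X_0,X_n)/n>c\big)=1\big\}.
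\]
\end{lemma}

\begin{proof}
Let $T$ and $T'$ agree at infinity, and let $W$ be the set of inner vertices of $U$. It is cofinite in
both graphs. Let $B\subset W^{\mathbb N}$ be a shift-invariant Borel set, and say that a path
\emph{ends in $B$} if one of its tails belongs to $B$. By irreducibility and the Markov property, the
walk ends in $B$ with positive probability if and only if $\mathbb P_y(X\in B)>0$ for some $y\in W$.
This condition is the same in $T$ and $T'$.

Taking $B=W^{\mathbb N}$ shows that transience is stable. Both events imply transience, so we may
assume that both walks almost surely end in $W^{\mathbb N}$. The two graph distances differ by at
most $p$ on $W$, so $B=\{\liminf\dg(x_0,x_n)/n\le c\}$ is the same set for $T$ and $T'$. Hence $A_c$
is stable.

Finally, let $\varphi$ be bounded, harmonic and non-constant on $T$. Then $\lim\varphi(X_n)$ is not
almost surely constant. So for some $z$ the walk ends with positive probability in each of
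$B=\{\lim\varphi(x_n)>z\}$ and $W^{\mathbb N}\setminus B$. The same then holds in $T'$. There
$x\mapsto\mathbb P_x(X\text{ ends in }B)$ is bounded and harmonic, and it is non-constant by L\'evy's
zero--one law.
\end{proof}

\subsection{A martingale below the distance}\label{sec:martingale}

Let $\ell^2_-$ be the Hilbert space of square-summable real functions on the oriented edges of $\Tk$
such that $\theta(\bar e)=-\theta(e)$, with
$\langle\theta,\theta'\rangle=\frac12\sum_e\theta(e)\theta'(e)$. The unit vector
$\chi^e=\one_e-\one_{\bar e}$ satisfies $\langle\theta,\chi^e\rangle=\theta(e)$. We identify a finite
path with the sum of the $\chi^e$ along it.

Let $\bigstar$ be the closed span of the stars $\sum_{e^-=x}\chi^e$, where $x$ is a vertex. Let
$\diamondsuit$ be the closed span of the face boundaries $\sum_{\mathrm{left}(e)=f}\chi^e$, where $f$
is a face. These spaces are orthogonal, because a closed path enters each vertex as often as it
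leaves it. In a triangulation of the plane every simple cycle surrounds finitely many faces, so
$\diamondsuit$ contains all closed paths. Define $\mathcal H$ by
\[
\ell^2_-=\bigstar\oplus\diamondsuit\oplus\mathcal H,
\]
and let $\pi_\bigstar,\pi_\diamondsuit,\pi_{\mathcal H}$ be the three orthogonal projections.

\begin{lemma}[Dimension count]\label{lem:dim}
We have $E\|\pi_\bigstar\chi^{e_0}\|^2\le2E[1/\deg\rho]$ and
$E\|\pi_\diamondsuit\chi^{e_0}\|^2\le\frac23$. Consequently
\[
\gamma:=E\|\pi_{\mathcal H}\chi^{e_0}\|^2\ \ge\ \frac13-2E\Big[\frac1{\deg\rho}\Big].
\]
\end{lemma}

\begin{proof}
Define an operator $D$ from square-summable functions on the vertices to $\ell^2_-$ by
\[
Dg(e)=\frac{g(e^-)}{\sqrt{\deg e^-}}-\frac{g(e^+)}{\sqrt{\deg e^+}} .
\]
Then $\|D\|\le\sqrt2$, and $D\one_x$ is the star of $x$ divided by $\sqrt{\deg x}$. For
$\varepsilon>0$ let $K=(\varepsilon+D^*D)^{-1}$. By the spectral theorem,
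$DKD^*=DD^*(\varepsilon+DD^*)^{-1}$ converges strongly as $\varepsilon\to0$ to the projection onto
the closure of the range of $D$, which is $\pi_\bigstar$.

Put $F(e)=(KD^*\chi^e)(e^-)/\sqrt{\deg e^-}$, so that $|F|\le\sqrt2/\varepsilon$. Then
\[
\langle DKD^*\chi^e,\chi^e\rangle=F(e)+F(\bar e)
\qquad\text{and}\qquad
\sum_{e^-=x}F(e)=\langle KD^*D\one_x,\one_x\rangle\le1 .
\]
By \eqref{eq:average}, we get
$E\langle DKD^*\chi^{e_0},\chi^{e_0}\rangle=2E[F(e_0)]\le2E[1/\deg\rho]$. Letting $\varepsilon\to0$
gives the first bound, by Fatou's lemma.

For the second bound, repeat the argument in the dual graph. Vertices become faces, $e^-$ and $e^+$
become the faces to the left and right of $e$, and all degrees equal $3$. Finally, the three squared
norms add up to $\|\chi^{e_0}\|^2=1$.
\end{proof}

\begin{proposition}\label{prop:speed}
For every $n\ge0$ we have $E[\dg(X_0,X_n)]\ge\gamma n$.
\end{proposition}

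\begin{proof}
Let $M_n=\pi_{\mathcal H}(\chi^{e_1}+\dots+\chi^{e_n})$. Given $\Tk$ and $e_1,\dots,e_{k-1}$, the mean
of $\chi^{e_k}$ is a multiple of the star of $X_{k-1}$, which $\pi_{\mathcal H}$ kills. So the cross
terms in $E\|M_n\|^2$ vanish, and stationarity gives $E\|M_n\|^2=\gamma n$.

The path of the walk and a geodesic from $X_0$ to $X_n$ differ by a closed path, which
$\pi_{\mathcal H}$ also kills. So $M_n$ is the projection of this geodesic. The geodesic is a sum of
$\dg(X_0,X_n)$ orthonormal vectors, and therefore $\|M_n\|^2\le\dg(X_0,X_n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:walk}}

By Proposition~\ref{prop:degree} and Lemma~\ref{lem:dim}, $\gamma$ is at least the positive number in
\eqref{eq:bound}.

\paragraph{Speed.}
By stationarity and Kingman's subadditive theorem, $\dg(X_0,X_n)/n$ converges almost surely and in
$L^1$ to a random variable $s$. Proposition~\ref{prop:speed} gives $E[s]\ge\gamma$. To see that $s$ is
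constant we use a standard argument (compare \cite{LS}). Fix $c\ge0$ and let
$\psi(x)=\mathbb P_x(\liminf\dg(X_0,X_n)/n>c)$. The law of $\psi(X_n)$ does not depend on $n$, while
$\psi(X_n)\to\one_{s>c}$ almost surely by L\'evy's zero--one law. Hence $\psi(\rho)\in\{0,1\}$ almost
surely, and so $P(s>c)=P(A_c)$. This is $0$ or $1$ by Lemmas~\ref{lem:01} and~\ref{lem:stable}. Thus
$s$ is almost surely equal to a constant $s_\kappa\ge\gamma>0$. In particular, $\Tk$ is almost surely
transient.

\paragraph{Bounded harmonic functions.}
Since $\gamma>0$, with positive probability $\mathcal H$ contains some $\theta\ne0$. Being orthogonal
to closed paths, $\theta$ has the form $\theta(e)=g(e^+)-g(e^-)$ with $g$ non-constant. Since $\theta$
is orthogonal to stars, $g$ is harmonic. The passage to a bounded function is classical
\cite[Chapter 9]{LyP}, and goes as follows. The Green function $G$ of the walk is finite and satisfies
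$G(x,y)/\deg y=G(y,x)/\deg x\le G(x,x)/\deg x$. Hence
\[
\sum_{n\ge1}\mathbb E_x\big[(g(X_n)-g(X_{n-1}))^2\big]
=\sum_y\frac{G(x,y)}{\deg y}\sum_{e^-=y}\theta(e)^2\le\frac{2G(x,x)}{\deg x}\,\|\theta\|^2<\infty .
\]
So the martingale $g(X_n)$ converges almost surely and in $L^2$ to a limit $Y$, and
$g(x)=\mathbb E_x[Y]$. The bounded harmonic functions $x\mapsto\mathbb E_x[Y\one_{|Y|\le k}]$ converge
pointwise to $g$ as $k\to\infty$, so one of them is non-constant. Thus $\Tk$ is transient and
non-Liouville with positive probability. By Lemmas~\ref{lem:01} and~\ref{lem:stable} this holds almost
surely. \qed

\section{Comments}

Section~\ref{sec:martingale} uses the law of $\Tk$ only through Lemma~\ref{lem:reroot}. The inequality
\[
E[\dg(X_0,X_n)]\ \ge\ n\Big(\frac13-2E\Big[\frac1{\deg\rho}\Big]\Big)
\]
therefore holds for every random triangulation of the plane whose law is invariant under reversal and
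rotation of the root, with no assumption on degrees or volume growth. Planarity is essential to our
argument, since it lets the faces generate all cycles. The criterion of \cite{BPP} has no such
restriction. We do not expect \eqref{eq:bound} to be sharp, because the inequality
$\|M_n\|^2\le\dg(X_0,X_n)$ discards the part of the geodesic that lies in
$\bigstar\oplus\diamondsuit$.

\begin{thebibliography}{99}\small

\bibitem{AL} D.~Aldous and R.~Lyons, \emph{Processes on unimodular random networks},
Electron. J. Probab. 12 (2007).

\bibitem{Ang} O.~Angel, \emph{Growth and percolation on the uniform infinite planar triangulation},
Geom. Funct. Anal. 13 (2003).

\bibitem{AHNR} O.~Angel, T.~Hutchcroft, A.~Nachmias and G.~Ray, \emph{Hyperbolic and parabolic
unimodular random maps}, Geom. Funct. Anal. 28 (2018), arXiv:1612.08693.

\bibitem{AR} O.~Angel and G.~Ray, \emph{Classification of half-planar maps}, Ann. Probab. 43 (2015).

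\bibitem{AS} O.~Angel and O.~Schramm, \emph{Uniform infinite planar triangulations},
Comm. Math. Phys. 241 (2003), arXiv:math/0207153.

\bibitem{BC} I.~Benjamini and N.~Curien, \emph{Ergodic theory on stationary random graphs},
Electron. J. Probab. 17 (2012), arXiv:1011.2526.

\bibitem{BCG} I.~Benjamini, N.~Curien and A.~Georgakopoulos, \emph{The Liouville and the intersection
properties are equivalent for planar graphs}, Electron. Commun. Probab. 17 (2012).

\bibitem{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm, \emph{Uniform spanning forests},
Ann. Probab. 29 (2001).

\bibitem{BPP} I.~Benjamini, E.~Paquette and J.~Pfeffer, \emph{Anchored expansion, speed, and the
hyperbolic Poisson Voronoi tessellation}, arXiv:1409.4312.

\bibitem{Bud} T.~Budzinski, \emph{The hyperbolic Brownian plane},
Probab. Theory Related Fields 171 (2018).

\bibitem{BL} T.~Budzinski and B.~Louf, \emph{Local limits of uniform triangulations in high genus},
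Invent. Math. 223 (2021), arXiv:1902.00492.

\bibitem{CL} M.~Carrasco Piaggio and P.~Lessa, \emph{Equivalence of zero entropy and the Liouville
property for stationary random graphs}, arXiv:1510.04244.

\bibitem{Cur} N.~Curien, \emph{Planar stochastic hyperbolic infinite triangulations},
arXiv:1401.3297.

\bibitem{CLG} N.~Curien and J.-F.~Le Gall, \emph{Scaling limits for the peeling process on random
maps}, arXiv:1412.5509.

\bibitem{Kri} M.~Krikun, \emph{Uniform infinite planar triangulation and related time-reversed
critical branching process}, arXiv:math/0311127.

\bibitem{LeP} J.~R.~Lee and Y.~Peres, \emph{Harmonic maps on amenable groups and a diffusive lower
bound for random walks}, Ann. Probab. 41 (2013), arXiv:0911.0274.

\bibitem{LyP} R.~Lyons and Y.~Peres, \emph{Probability on Trees and Networks},
Cambridge University Press, 2016.

\bibitem{LS} R.~Lyons and O.~Schramm, \emph{Indistinguishability of percolation clusters},
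Ann. Probab. 27 (1999).

\bibitem{Vir} B.~Vir\'ag, \emph{Anchored expansion and random walk},
Geom. Funct. Anal. 10 (2000), arXiv:math/0102199.

\end{thebibliography}
\end{document}
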